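\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{SEP}{(SEP$_p$)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\title[Moments of Skorokhod Embeddings]{On the Moments of Skorokhod Embeddings\\ for Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
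Let $X$ be a right-continuous strong Markov process with initial law $\mu_0$ and let $\mu_1$ be a probability measure. For every $p>0$ we give a necessary and sufficient condition for the existence of a randomized stopping time $\sigma$ with $X_\sigma\sim\mu_1$ and $\E[\sigma^p]<\infty$, and we determine the least possible $p$-th moment up to factors depending only on $p$. No transience, duality or regularity is assumed.

The main step is a comparison inequality. If $H$ is the least solution of the Poisson equation $\A^*H=\mu_1-\mu_0$ and $\mu_1\ll H$, then stopping at rate $\mathrm d\mu_1/\mathrm dH$ gives an embedding whose $L^p$ norm is at most $12p$ times that of any other embedding, simultaneously for all $p\ge1$. The same holds for a large class of path-dependent costs, and the order $p$ is sharp. We deduce that the non-randomized embedding of D\"oring, Gonon, Pr\"omel and Reichmann has every moment that any embedding has. For Brownian motion and for stable processes of index above one we obtain an explicit integral test for arbitrary $\mu_0$ and $\mu_1$.
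\end{abstract}

\maketitle

\noindent\textbf{Key words and phrases:} L\'evy process, Markov process, Poisson equation, Root embedding, Skorokhod embedding problem.\\
\textbf{MSC 2020 Classification:} 60G40, 60J25, 60G51.

\section{Introduction and Main Results}

Skorokhod \cite{Sko65} represented a centered law $\mu$ as the law of a Brownian motion, started at $0$, at a stopping time $\sigma$. Such a representation is useful only when $\sigma$ is small, and in the Brownian case one knows how small it can be. For $p\ge1$ the Burkholder--Davis--Gundy inequalities show that $\E[\sigma^p]<\infty$ can be achieved exactly when $\mu$ has a finite moment of order $2p$. The survey \cite{Obl04} describes the many constructions and their uses.

We study the same question for a general Markov process $X$ on a state space $E$, with an arbitrary initial law $\mu_0$. We assume only right-continuous paths and the strong Markov property, see Section~\ref{sec:notation}. An \emph{embedding} of a law $\mu_1$ is an almost surely finite, possibly randomized, stopping time $\sigma$ with $X_\sigma\sim\mu_1$.

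\begin{SEP}
Given $p>0$, decide whether $\mu_1$ has an embedding with $\E[\sigma^p]<\infty$, and estimate
\[
 m_p:=\inf\{\E[\sigma^p]:\ \sigma\text{ is an embedding of }\mu_1\}.
\]
\end{SEP}

Rost \cite{Ros71} characterized the laws that have an embedding. Criteria for a finite mean are due to Bertoin and Le Jan \cite{BL92} for processes started at a regular recurrent point, and to Ankirchner, Hobson and Strack \cite{AHS15} and Hobson \cite{Hob15} for linear diffusions. Our starting point is the work of D\"oring, Gonon, Pr\"omel and Reichmann \cite{DGPR19}. For real L\'evy processes and laws with regular positive densities they showed that a finite mean embedding exists precisely when the Poisson equation
\begin{equation}\label{eq:poisson}
 \A^*H=\mu_1-\mu_0
\end{equation}
has a non-negative integrable solution. Here $\A$ is the generator of $X$. They expected this equation to govern the problem for general Markov processes as well.

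The case $p=1$ is linear. The occupation measure of a finite mean embedding solves \eqref{eq:poisson}, and its mass is the mean. Higher moments depend on the embedding, so $m_p$ is the value of an optimization problem. Under Rost's hypotheses \cite{Ros76} it is attained for $p>1$ by an embedding of Root's type \cite{Roo69}. This embedding is given by a free boundary in space-time \cite{GOZ21}, from which its moments are hard to read off. We show that, up to constants, the free boundary can be dispensed with. The solution of \eqref{eq:poisson} determines one explicit stopping time which is nearly optimal for all moments of order $p\ge1$, and for many other costs too.

\begin{definition}\label{def:cost}
Let $p\ge1$. A \emph{cost of order $p$} assigns to each time interval $[s,t]$ a number $F(s,t)\in[0,\infty]$, given by a fixed measurable function of the shifted path $X_{s+\cdot}$ and of $t-s$, such that $F(t,t)=0$ and, for $r\le s\le t$,
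\begin{equation}\label{eq:cost}
 F(r,s)+F(s,t)\le F(r,t),\qquad F(r,t)^{1/p}\le F(r,s)^{1/p}+F(s,t)^{1/p}.
\end{equation}
\end{definition}

The basic example is $(t-s)^p$. More generally, let $\mathcal C_p$ be the class of convex functions $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ for which $\Phi(x)/x^p$ is non-increasing. Then $\Phi$ is superadditive and $\Phi^{1/p}$ is subadditive. So $\Phi(A_t-A_s)$ is a cost of order $p$ for every increasing additive functional $A$, such as a local time or the quadratic variation. Another example is the $p$-th power of the $r$-variation norm of the path on $[s,t]$, for $1\le r\le p$.

By a \emph{solution} of \eqref{eq:poisson} we mean a finite positive measure. If there is a solution, there is a least one (Lemma~\ref{lem:least}), and $H$ always denotes the latter. We write $a\asymp b$ if $a/b$ lies between two positive constants, or if $a$ and $b$ are both zero or both infinite.

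\begin{theorem}\label{thm:main}
Suppose \eqref{eq:poisson} has a solution and $\mu_1=kH$ for a Borel function $k\colon E\to[0,\infty)$. Put $K_t:=\int_0^tk(X_s)\dd s$ and let $p\ge1$.
\begin{itemize}
\item[(i)] An embedding with finite $p$-th moment exists if and only if
\[
 I_p(k):=p\int_0^\infty t^{p-1}\,\E^{\mu_0}\big[e^{-K_t}\big]\dd t<\infty,
\]
and $m_p\le I_p(k)\le(12p)^p\,m_p$.
\item[(ii)] Let $\ee$ be an independent standard exponential variable. Then $\tau:=\inf\{t:K_t>\ee\}$ is an embedding with occupation measure $H$. For every cost $F$ of order $p$ and every finite mean embedding $\sigma$,
\begin{equation}\label{eq:main}
 \E[F(0,\tau)]\le(12p)^p\,\E[F(0,\sigma)].
\end{equation}
\item[(iii)] Let $\rho(x):=\inf\{t\ge 0:\P^x(\tau>t)\le1/2\}$. If $p>1$, then, with constants depending only on $p$,
\[
 m_p\asymp\int_E\rho(x)^{p-1}\,H(\mathrm dx).
\]
\item[(iv)] For an integer $n\ge2$, an embedding with finite $n$-th moment exists if and only if there are finite positive measures $H_1=H,H_2,\dots,H_n$, each integrating $k$, such that
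\begin{equation}\label{eq:chain}
 \A^*H_{j+1}=kH_{j+1}-H_j,\qquad j=1,\dots,n-1.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:sharp}
The factor $12p$ cannot be replaced by anything smaller than $\Gamma(p+1)^{1/p}\ge p/e$. Take a Brownian motion with $\mu_0=N(0,n)$ and $\mu_1=N(0,n+1)$, so that $\sigma\equiv1$ is an embedding. If $g_t$ is the density of $N(0,t)$, then $k=g_{n+1}/\int_0^1g_{n+s}\dd s$. Hence $k(\sqrt n\,x+y)\to1$ locally uniformly in $(x,y)$ as $n\to\infty$, and $\tau$ converges in law to $\ee$. The claim follows from Fatou's lemma.
\end{remark}

To remove the assumption $\mu_1\ll H$, let $U^q$ denote the resolvent of $X$ and put
\begin{equation}\label{eq:keps}
 \mu_1^\varepsilon:=\varepsilon^{-1}\mu_1U^{1/\varepsilon},\qquad
 H^\varepsilon:=H+\varepsilon\mu_1^\varepsilon,\qquad
 k_\varepsilon:=\frac{\mathrm d\mu_1^\varepsilon}{\mathrm dH^\varepsilon}\in[0,1/\varepsilon].
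\end{equation}
For $p<1$ equation \eqref{eq:poisson} need not be solvable, and we use instead
\[
 D(q):=\sup\big\{\mu_1(U^qg)-\mu_0(U^qg):\ g\ge0\text{ bounded and Borel},\ U^qg\le1\big\},\qquad q>0.
\]
The next theorem solves (SEP$_p$) for all $p$, $\mu_0$ and $\mu_1$.

\begin{theorem}\label{thm:general}
Let $\mu_0$ and $\mu_1$ be arbitrary probability measures on $E$.
\begin{itemize}
\item[(i)] For $p\ge1$, an embedding with finite $p$-th moment exists if and only if \eqref{eq:poisson} has a solution and $I_p:=\limsup_{\varepsilon\downarrow0}I_p(k_\varepsilon)<\infty$. In that case $m_p\le I_p\le(12p)^p\,m_p$.
\item[(ii)] If \eqref{eq:poisson} has a solution, there is a single embedding $\tau^*$, with occupation measure $H$, such that
\[
 \E\Big[\Phi\Big(\int_0^{\tau^*}g(X_t)\dd t\Big)\Big]\le(12p)^p\,\E\Big[\Phi\Big(\int_0^{\sigma}g(X_t)\dd t\Big)\Big]
\]
for all $p\ge1$, all $\Phi\in\mathcal C_p$, all Borel $g\ge0$ and all finite mean embeddings $\sigma$.
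\item[(iii)] For $0<p<1$, an embedding with finite $p$-th moment exists if and only if
\[
 J_p:=p\int_0^\infty D(q)\,q^{-1-p}\dd q<\infty,
\]
and $J_p/\Gamma(1-p)\le m_p\le4J_p$.
\end{itemize}
\end{theorem}

Several of the ingredients have a history. For finite Markov chains, $\tau$ is the local rule of Lov\'asz and Winkler \cite{LW95}, which is known to minimize the mean. Describing randomized stopping times through their occupation measures is the linear programming approach of Cho and Stockbridge \cite{CS02}, and we claim no novelty for the case $p=1$. Sokolov \cite{Sok26} replaces a path-dependent stopping intensity by a rate $\lambda(t,x)$ which gives the same joint law of time and position. That rate is computed from the given stopping time, whereas $k$ is computed from $\mu_0$ and $\mu_1$ alone. Exact optimizers for individual costs are the subject of \cite{BCH17}. To our knowledge, inequality \eqref{eq:main} and the resulting criteria are new. Part (iii) of Theorem~\ref{thm:general} is independent of \eqref{eq:main}. It is a quantitative form of the filling scheme used in \cite{Ros71}. Moments of order below one were studied for unbiased shifts in \cite{LMT14,MR16}.

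\begin{remark}
The stopping times above are randomized. For $p\ge1$ our criteria also decide the non-randomized problem whenever Root's embedding is a hitting time. By \cite[Theorem~3.6]{GOZ21} this is so for transient standard processes in duality, with absolutely continuous semigroups, if $\mu_1$ charges no semipolar set. Theorem~\ref{thm:dgpr} below gives another such case. We do not characterize embeddings that are bounded or have exponential moments. By Remark~\ref{rem:sharp}, the comparison with $\tau$ is not uniform in $p$.
\end{remark}

\subsection{L\'evy Processes}

Let $X$ be a non-constant real L\'evy process with exponent $\eta$, that is, $\E^0[e^{iuX_t}]=e^{t\eta(u)}$. Then \eqref{eq:poisson} has at most one solution, and it is determined by $\eta\widehat H=\widehat{\mu_1}-\widehat{\mu_0}$.

In the setting of \cite[Theorem~1.1]{DGPR19} the laws have positive densities $h_0,h_1$, and $H$ has a continuous density, also denoted by $H$. The embedding constructed there is
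\[
 \tau_D:=\inf\Big\{t<\zeta:\int_0^te^{-G(r)}\frac{h_1}{H}(X_r)\dd r\ge1\Big\}\wedge\zeta,
 \qquad G(t):=\int_0^t\frac{h_1-h_0}{H}(X_r)\dd r,
\]
where $\zeta$ is the entry time of $\{H=0\}$. It uses no randomization, and it was shown to have finite mean.

\begin{theorem}\label{thm:dgpr}
Under the hypotheses of \cite[Theorem~1.1(ii)]{DGPR19}, for every $p\ge1$, every cost $F$ of order $p$ and every finite mean embedding $\sigma$,
\[
 \E[F(0,\tau_D)]\le(18p)^p\,\E[F(0,\sigma)].
\]
In particular, $\E[\tau_D^p]<\infty$ as soon as some embedding has a finite $p$-th moment.
\end{theorem}

For processes with sufficiently regular local times, the criterion can be written without any expectation. Put $\psi:=-\operatorname{Re}\eta$ and assume that, for some $\alpha>1$ and $C_0\ge1$,
\begin{equation}\label{eq:scaling}
 |\operatorname{Im}\eta(u)|\le C_0\psi(u),\qquad\psi(\lambda u)\ge C_0^{-1}\lambda^\alpha\psi(u)>0\qquad(u>0,\ \lambda\ge1).
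\end{equation}
This covers all strictly stable processes of index in $(1,2]$, and all centered L\'evy processes with finite variance and a Gaussian part. A solution of \eqref{eq:poisson} then has a continuous density $H$. For an interval $B$, put $\kappa(B):=\int_BH^{-1}\dd\mu_1$ if $H>0$ on $B$, and $\kappa(B):=\infty$ otherwise. Define
\begin{equation}\label{eq:d}
 d(x):=\inf\big\{r>0:\ \kappa([x-r,x+r])\ge r\psi(1/r)\big\}.
\end{equation}
For Brownian motion this is Otelbaev's length scale for the potential $\kappa$, see \cite{FN20}.

\begin{theorem}\label{thm:levy}
Assume \eqref{eq:scaling}, and let $\mu_0,\mu_1$ be any laws for which \eqref{eq:poisson} has a solution. For $p>1$, with constants depending only on $p$, $\alpha$ and $C_0$,
\[
 m_p\asymp\int_{\{H>0\}}\psi\big(1/d(x)\big)^{1-p}\,H(x)\dd x.
\]
\end{theorem}

\begin{example}
In contrast to the classical case, the order of the tails of $\mu_0$ and $\mu_1$ does not decide (SEP$_p$). Let $\eta(u)=-|u|^\alpha$ with $1<\alpha<2$, let $h_0(x)\asymp(1+|x|)^{-1-\alpha}$, and take $H(x)=c(1+x^2)^{-\beta/2}$ with $1<\beta<1+\alpha$. Since $|\A^*H(x)|\le Cc\,(1+|x|)^{-1-\alpha}$, for small $c$ the function $h_1:=h_0+\A^*H$ is a probability density comparable to $h_0$. Here $d(x)^\alpha\asymp(1+|x|)^{1+\alpha-\beta}$. So an embedding with finite $p$-th moment exists if and only if $p<\alpha/(1+\alpha-\beta)$. As $\beta$ varies, this threshold takes every value in $(1,\infty)$.
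\end{example}

The Brownian case gives a two-sided formula for the cost of martingale optimal transport on the line. Upper bounds for this cost in terms of Wasserstein distances were obtained in \cite{JM22}.

\begin{corollary}\label{cor:mot}
Let $\mu_0,\mu_1$ be laws on $\R$ with finite second moments, increasing in convex order. Put $H(x):=\int|x-y|\,(\mu_1-\mu_0)(\mathrm dy)$ and define $d$ by \eqref{eq:d} with $\psi(u)=u^2/2$. For $r>2$, with constants depending only on $r$,
\[
 \inf\big\{\E|Y_1-Y_0|^r:\ Y_0\sim\mu_0,\ Y_1\sim\mu_1,\ \E[Y_1|Y_0]=Y_0\big\}\asymp\int_\R d(x)^{r-2}H(x)\dd x.
\]
\end{corollary}

\subsection{Sketch of the Proof}

\subsubsection{Necessity of the Conditions}
Let $\sigma$ be any embedding with occupation measure $H$. We have to bound $\tau$ by $\sigma$, although the two have no pathwise relation. Mark the path at rate $2k(X_t)$, which is twice the rate that defines $\tau$. The positions of the marks before $\sigma$ have intensity $2kH=2\mu_1$. Let $u(x)$ be the expected cost from $x$ up to the first mark. Cut the path at the marks and discard what follows the first mark after $\sigma$. The pieces have total expected cost $\mu_0(u)+2\mu_1(u)$.

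The same stretch of path consists of $[0,\sigma]$ and one further piece, which starts from $X_\sigma\sim\mu_1$. By \eqref{eq:cost},
\[
 \mu_0(u)+2\mu_1(u)\le\big(\E[F(0,\sigma)]^{1/p}+\mu_1(u)^{1/p}\big)^p.
\]
The term $\mu_1(u)$ has coefficient two on the left and coefficient one on the right. This bounds both $\mu_1(u)$ and $\mu_0(u)$ by a multiple of $\E[F(0,\sigma)]$. To conclude, we cover $[0,\tau]$ by blocks on which $K$ grows by $p\log2$. Counted backwards from $\tau$, the blocks have geometrically decreasing costs.

\subsubsection{Sufficiency of the Conditions}
Stopping at the bounded rate $k_\varepsilon$ embeds $\mu_1^\varepsilon$, by the Feynman--Kac formula. A compactness argument then gives an embedding of $\mu_1$ without increasing the moments. For $p<1$ we apply the same compactness argument to the filling scheme for $X$ observed at Poisson times.

\section{Preliminaries}

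\subsection{Notation and definitions}\label{sec:notation}

The state space $E$ is a Borel subset of a Polish space. Let $\Omega$ be the space of right-continuous paths in $E$, with coordinate process $X$ and shifts $\theta_t$. We are given a Borel family of laws $(\P^x)_{x\in E}$ on $\Omega$, with $\P^x(X_0=x)=1$, under which $X$ is a time-homogeneous strong Markov process for the usual augmentation $(\mathcal F_t)$ of its natural filtration. This includes all conservative Feller processes and all conservative Borel right processes.

An embedding $\sigma$ may live on any filtered space satisfying the usual conditions on which $X$ is strong Markov, with these transition probabilities and with $X_0\sim\mu_0$. Its \emph{occupation measure} is $H_\sigma(g):=\E\int_0^\sigma g(X_t)\dd t$. We call a stopping time \emph{independently randomized} if its filtration is $(\mathcal F_t)$ enlarged at time zero by variables independent of $X$. The symbol $\ee$ always denotes an independent standard exponential variable. We write $\nu(f)=\int f\dd\nu$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable.

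\subsection{The Poisson equation}

Let $U^qg(x):=\E^x\int_0^\infty e^{-qt}g(X_t)\dd t$. A \emph{test function} is a function $f=U^qg$, with $g$ bounded and Borel, together with $\A f:=qf-g$. By the resolvent equation the set of pairs $(f,\A f)$ does not depend on $q>0$. Test functions separate finite measures, since $qU^qg\to g$ boundedly as $q\to\infty$ for bounded continuous $g$.

For finite signed measures, $\A^*G=\nu$ means that $G(\A f)=\nu(f)$ for all such pairs. Thus \eqref{eq:poisson} is equivalent to
\begin{equation}\label{eq:resolventform}
 H=(H+\mu_0-\mu_1)U^1.
\end{equation}
For a Feller process it is enough to test against a core of the generator. By Dynkin's formula, $H_\sigma$ solves \eqref{eq:poisson} for every finite mean embedding $\sigma$.

\begin{lemma}\label{lem:least}
If \eqref{eq:poisson} has a solution, it has a least solution. For a non-constant real L\'evy process there is at most one solution.
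\end{lemma}

\begin{proof}
The difference $G=H'-H''$ of two solutions satisfies $G=GU^1$. Hence $G^+\le G^+U^1$, and equality holds because $U^1$ is a Markov kernel. So $H'\wedge H''=H'-G^+$ is a solution. Take solutions whose masses tend to the infimum of all possible masses. Their successive minima decrease to a solution $H$ of minimal mass. For any solution $H'$, minimality forces $H\wedge H'=H$.

In the L\'evy case, the Fourier transform of \eqref{eq:resolventform} reads $\eta\widehat H=\widehat{\mu_1}-\widehat{\mu_0}$. The zeros of $\eta$ form a discrete set, so the continuous function $\widehat H$ is determined.
\end{proof}

\begin{lemma}\label{lem:FK}
Let $k\colon E\to[0,\infty)$ be Borel and put $Vg(x):=\E^x\int_0^\infty e^{-\int_0^tk(X_s)\dd s}g(X_t)\dd t$. If $G$, $kG$ and $\nu$ are finite positive measures with $\A^*G=kG-\nu$, then $\nu V\le G$.
\end{lemma}

\begin{proof}
Let $g\ge0$ be bounded, $q>0$ and $k_n:=k\wedge n$. Define $v_n$ like $Vg$, with $q+k_n$ in place of $k$. The Feynman--Kac identity $v_n=U^q(g-k_nv_n)$ shows that $v_n$ is a test function with $\A v_n=(q+k_n)v_n-g$. Therefore
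\[
 \nu(v_n)=G(g)-qG(v_n)+G\big((k-k_n)v_n\big)\le G(g)+q^{-1}\|g\|_\infty\, G(k-k_n).
\]
Let $n\to\infty$ and then $q\downarrow0$.
\end{proof}

\subsection{Limits of randomized stopping times}

The next lemma is a variant of the compactness theorem of Baxter and Chacon \cite{BC77}. We include a proof because $X$ need not be quasi-left-continuous. Recall $\mu_1^\varepsilon$ from \eqref{eq:keps}.

\begin{lemma}\label{lem:compact}
Let $\tau_n$ be independently randomized embeddings of $\mu_1^{\varepsilon_n}$, where $\varepsilon_n\to0$. Suppose that $b(t):=\limsup_n\P(\tau_n>t)$ tends to $0$ as $t\to\infty$. Then there is an embedding $\tau^*$ of $\mu_1$ such that, for every measurable $Y\colon\Omega\times[0,\infty)\to[0,\infty]$,
\begin{equation}\label{eq:fatou}
 \E\int_0^{\tau^*}Y_t\dd t\le\limsup_{n\to\infty}\E\int_0^{\tau_n}Y_t\dd t.
\end{equation}
\end{lemma}

\begin{proof}
The processes $M^n_t:=\P(\tau_n>t\,|\,X)$ are $(\mathcal F_t)$-adapted and non-increasing, with values in $[0,1]$. By weak compactness in $L^2(\P^{\mu_0}\otimes e^{-t}\mathrm dt)$ and Mazur's lemma, there are convex combinations $\widetilde M^n$ of $M^n,M^{n+1},\dots$ which converge almost everywhere. Put $M_t:=\lim_{s\downarrow t}\limsup_n\widetilde M^n_s$. This process is adapted, non-increasing and right-continuous, and $\widetilde M^n\to M$ almost everywhere.

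With an independent uniform variable $W$ on $(0,1)$, the stopping time $\tau^*:=\inf\{t:M_t\le W\}$ satisfies $\P(\tau^*>t\,|\,X)=M_t$. Fatou's lemma gives \eqref{eq:fatou}. The choice $Y=\one_{[t,t+1]}$ gives $\P(\tau^*>t+1)\le b(t)$, so $\tau^*$ is finite.

Let $f$ be a test function. Then $|\mu_1^\varepsilon(f)-\mu_1(f)|\le\varepsilon\|\A f\|_\infty$. By Dynkin's formula,
\[
 \E[f(X_{\tau^*\wedge t})]=\mu_0(f)+\E\int_0^tM_s\,\A f(X_s)\dd s.
\]
This is the limit of the corresponding convex combinations of the numbers $\E[f(X_{\tau_j\wedge t})]$, $j\ge n$. It therefore differs from $\mu_1(f)$ by at most $2\|f\|_\infty b(t)$. Letting $t\to\infty$ shows that $X_{\tau^*}\sim\mu_1$.
\end{proof}

\subsection{Clocks}

A \emph{clock} $(K,Z)$ consists of a closed, possibly empty, set $Z\subset E$ and an $(\mathcal F_t)$-adapted process $K$ with values in $[0,\infty]$. We require that, almost surely for every initial law,
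\begin{itemize}
\item $K_0=0$ and $K_{s+t}=K_s+K_t\circ\theta_s$ for all $s,t\ge0$;
\item $K$ is left-continuous, and continuous on every interval $[0,t]$ with $K_t<\infty$.
\end{itemize}
For Theorems~\ref{thm:main} and~\ref{thm:general} only $K_t=\int_0^tk(X_s)\dd s$ and $Z=\emptyset$ are needed. Put
\[
 \zeta:=\inf\{t\ge0:X_t\in Z\},\qquad\gamma_a:=\inf\{t\ge0:K_t>a\}\wedge\zeta,\qquad\tau:=\gamma_\ee.
\]
On $\{\gamma_a<\infty\}$ we have
\begin{equation}\label{eq:shift}
 \gamma_{a+b}=\gamma_a+\gamma_b\circ\theta_{\gamma_a}.
\end{equation}
Indeed, if $\gamma_a=\zeta$, then $X_{\gamma_a}\in Z$. If $\gamma_a<\zeta$ and $K_{\gamma_a}<a$, then $K$ is infinite immediately after $\gamma_a$. In these two cases both sides equal $\gamma_a$. Otherwise $K_{\gamma_a}=a$, and additivity applies.

The survival process $M_t:=\P(\tau>t\,|\,X)=e^{-K_{t+}}\one_{\{t<\zeta\}}$ is multiplicative, that is, $M_{s+t}=M_s\,(M_t\circ\theta_s)$.

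\section{Proofs}

Section~\ref{sec:comparison} proves the comparison inequality. Sections~\ref{sec:nec} and~\ref{sec:suff} deduce the necessity and the sufficiency of our conditions. Section~\ref{sec:local} treats parts (iii) and (iv) of Theorem~\ref{thm:main}, and Section~\ref{sec:levy} treats L\'evy processes.

\subsection{The Comparison Inequality}\label{sec:comparison}

Fix a clock $(K,Z)$. We call an embedding $\sigma$ of $\mu_1$ \emph{balanced} if $\sigma\le\zeta$ and $K_\sigma<\infty$ almost surely, and
\begin{equation}\label{eq:balance}
 \E\int_0^\sigma g(X_t)\dd K_t=\mu_1(g\one_{Z^c})\qquad\text{for all Borel }g\ge0.
\end{equation}

\begin{proposition}\label{prop:comparison}
If $\sigma$ is balanced, then $\tau=\gamma_\ee$ is an embedding of $\mu_1$, and \eqref{eq:main} holds for every cost $F$ of order $p\ge1$.
\end{proposition}

Throughout this subsection $\sigma$ is balanced. For $\lambda>0$ let $T_1<T_2<\dots$ be the points of an independent Poisson process of rate $\lambda$, and put
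\[
 t_0:=0,\qquad t_i:=\gamma_{T_i}\quad(i\ge1),\qquad N:=\#\{i\ge1:T_i<K_\sigma\}.
\]
Since $K$ is continuous on $[0,\sigma]$ and $\sigma\le\zeta$, we have $\{a<K_\sigma\}=\{\gamma_a<\sigma\}$. In particular, $t_N\le\sigma\le t_{N+1}$.

\begin{lemma}\label{lem:renewal}
Let $g\ge0$ be Borel. Let $f(s,t)\ge0$ be a measurable function of $X\circ\theta_s$ and of $t-s\in[0,\infty]$, and put $u(x):=\E^x[f(0,\gamma_{\ee/\lambda})]$. Then
\begin{align}
 \E\sum_{i=1}^Ng(X_{t_i})&=\lambda\mu_1(g\one_{Z^c}),\label{eq:r1}\\
 \E\sum_{i=0}^Nf(t_i,t_{i+1})&=\mu_0(u)+\lambda\mu_1(u\one_{Z^c}),\label{eq:r2}\\
 \E[f(\sigma,t_{N+1})]&=\mu_1(u).\label{eq:r3}
\end{align}
\end{lemma}

\begin{proof}
Integrating out the Poisson process, the left side of \eqref{eq:r1} equals
\[
 \lambda\E\int_0^{K_\sigma}g(X_{\gamma_a})\dd a=\lambda\E\int_0^\sigma g(X_t)\dd K_t.
\]
So \eqref{eq:r1} follows from \eqref{eq:balance}.

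The term $i=0$ in \eqref{eq:r2} has expectation $\mu_0(u)$. The event $\{a<K_\sigma\}=\{\gamma_a<\sigma\}$ is known at time $\gamma_a$. By \eqref{eq:shift} and the strong Markov property, for fixed $a,b$,
\[
 \E\big[f(\gamma_a,\gamma_{a+b});\,a<K_\sigma\big]=\E\big[\E^{X_{\gamma_a}}[f(0,\gamma_b)];\,a<K_\sigma\big].
\]
Insert the independent variables $a=T_i$ and $b=T_{i+1}-T_i$, sum over $i\ge1$, and apply \eqref{eq:r1} with $g=u$. This proves \eqref{eq:r2}.

Finally, $B:=T_{N+1}-K_\sigma$ is exponential with rate $\lambda$ and independent of $(X,\sigma)$, and $t_{N+1}=\sigma+\gamma_B\circ\theta_\sigma$. The strong Markov property at $\sigma$ gives \eqref{eq:r3}.
\end{proof}

\begin{lemma}\label{lem:embeds}
The time $\tau$ is an embedding of $\mu_1$. In particular, all $\gamma_a$ are finite $\P^{\mu_0}$-almost surely.
\end{lemma}

\begin{proof}
Take $\lambda=1$ and $f(s,t)=g(X_t)\one_{\{t<\infty\}}$ with $g\ge0$ bounded. Then
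\[
 \sum_{i=0}^Nf(t_i,t_{i+1})=\sum_{i=1}^Ng(X_{t_i})+f(\sigma,t_{N+1}).
\]
Lemma~\ref{lem:renewal} gives $\mu_0(u)+\mu_1(u\one_{Z^c})=\mu_1(g\one_{Z^c})+\mu_1(u)$. Since $u=g$ on $Z$, this says that $\E[g(X_\tau);\tau<\infty]=\mu_0(u)=\mu_1(g)$.
\end{proof}

Now let $F$ be a cost of order $p$. It increases with the interval, and we define $F(s,\infty)$ as a limit. Put
\[
 S:=F^{1/p},\qquad w:=\|S(0,\sigma)\|_p,\qquad c_p:=(2^{1/p}-1)^{-1}.
\]
We may assume $w<\infty$. Since $z\coth z$ is increasing and $\coth(\frac12\log2)=3$,
\begin{equation}\label{eq:cp}
 1+2c_p=\coth\Big(\frac{\log2}{2p}\Big)\le3p.
\end{equation}

\begin{lemma}\label{lem:block}
Let $b:=p\log2$ and $v(x):=\E^x[F(0,\gamma_b)]$. Then
\[
 \mu_0(v)^{1/p}\le4(1+c_p)w,\qquad\mu_1(v)^{1/p}\le4c_pw.
\]
\end{lemma}

\begin{proof}
Take $\lambda=2$ and, for $R<\infty$, $f:=(S\wedge R)^p$. Let $u_R$ be the corresponding function in Lemma~\ref{lem:renewal}. It is bounded, and it vanishes on $Z$. With $Y:=S(\sigma,t_{N+1})\wedge R$ we have
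\begin{align*}
 \sum_{i=0}^Nf(t_i,t_{i+1})&\le S(0,t_N)^p+\big(S(t_N,\sigma)+Y\big)^p\\
 &\le\Big(\big(S(0,t_N)^p+S(t_N,\sigma)^p\big)^{1/p}+Y\Big)^p\le\big(S(0,\sigma)+Y\big)^p.
\end{align*}
The first step uses both inequalities in \eqref{eq:cost}, the second is the triangle inequality in $\ell^p$, and the third uses superadditivity again. By \eqref{eq:r2}, \eqref{eq:r3} and Minkowski's inequality, the finite number $y:=\mu_1(u_R)^{1/p}=\|Y\|_p$ satisfies
\[
 \mu_0(u_R)+2y^p\le(w+y)^p.
\]
Hence $2^{1/p}y\le w+y$, that is, $y\le c_pw$. It follows that $\mu_0(u_R)^{1/p}\le(1+c_p)w$. As $R\to\infty$,
\[
 u_R(x)\uparrow\E^x[F(0,\gamma_{\ee/2})]\ge\P(\ee>2b)\,v(x)=4^{-p}v(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
In view of Lemma~\ref{lem:embeds}, only \eqref{eq:main} remains. Cutting $[0,\ee]$ into blocks of length $b$, starting from the right, gives
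\[
 S(0,\tau)\le S(0,\gamma_b)+\sum_{j\ge1}\one_{\{\ee\ge jb\}}\,S\big(\gamma_{\ee-jb},\gamma_{\ee-(j-1)b}\big).
\]
By \eqref{eq:shift} and the strong Markov property, the $j$-th summand has $p$-th moment
\[
 e^{-jb}\int_0^\infty e^{-a}\,\E[v(X_{\gamma_a})]\dd a=e^{-jb}\,\E[v(X_\tau)]=2^{-jp}\mu_1(v).
\]
Minkowski's inequality, Lemma~\ref{lem:block} and \eqref{eq:cp} now yield
\[
 \|S(0,\tau)\|_p\le\mu_0(v)^{1/p}+\mu_1(v)^{1/p}\le4(1+2c_p)w\le12p\,w.\qedhere
\]
\end{proof}

\subsection{Necessity of Conditions}\label{sec:nec}

For a rate $k$ write $\tau_k:=\inf\{t:\int_0^tk(X_s)\dd s>\ee\}$. On each path $K_{t+}=K_t$ for all but at most one $t$. Hence $\E[\tau_k^p]=I_p(k)$, and $\tau_k$ has occupation measure $\mu_0V$, with $V$ as in Lemma~\ref{lem:FK}.

\begin{lemma}\label{lem:thin}
Let $\sigma$ be a finite mean embedding of a law $\nu$. Suppose $\nu=kG$ for a positive measure $G\le H_\sigma$. Then $\E[F(0,\tau_k)]\le(12p)^p\,\E[F(0,\sigma)]$ for every cost $F$ of order $p$.
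\end{lemma}

\begin{proof}
Choose a version of $\mathrm dG/\mathrm dH_\sigma$ with values in $[0,1]$ and put $k':=k\,\mathrm dG/\mathrm dH_\sigma\le k$. Then $k'H_\sigma=\nu$, so $\sigma$ is a balanced embedding of $\nu$ for the clock with rate $k'$ and $Z=\emptyset$. Apply Proposition~\ref{prop:comparison} and note that $\tau_k\le\tau_{k'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i), (ii) and Theorem~\ref{thm:general} (necessity)]
Let $\sigma$ be a finite mean embedding. Then $H_\sigma$ solves \eqref{eq:poisson}, so $H$ exists and $H\le H_\sigma$. If $\mu_1=kH$, Lemma~\ref{lem:thin} gives \eqref{eq:main}, and therefore $I_p(k)\le(12p)^pm_p$.

In general, $\sigma+\varepsilon\ee$ embeds $\mu_1^\varepsilon=k_\varepsilon H^\varepsilon$ and has occupation measure $H_\sigma+\varepsilon\mu_1^\varepsilon\ge H^\varepsilon$. Let $A_t:=\int_0^tg(X_s)\dd s$ with $g\ge0$ bounded, and let $\Phi\in\mathcal C_p$. Lemma~\ref{lem:thin} and the subadditivity of $\Phi^{1/p}$ give
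\[
 \E[\Phi(A_{\tau_{k_\varepsilon}})]^{1/p}\le12p\,\Big(\E[\Phi(A_\sigma)]^{1/p}+\E[\Phi(\varepsilon\|g\|_\infty\ee)]^{1/p}\Big).
\]
The last term tends to zero, so
\begin{equation}\label{eq:limsup}
 \limsup_{\varepsilon\downarrow0}\E[\Phi(A_{\tau_{k_\varepsilon}})]\le(12p)^p\,\E[\Phi(A_\sigma)].
\end{equation}
In particular, $I_p\le(12p)^pm_p$.

Now let $0<p<1$ and let $\sigma$ be any embedding. If $f=U^qg\le1$ with $g\ge0$, then $\mu_0(f)\ge\E[e^{-q\sigma}f(X_\sigma)]$. Hence $D(q)\le\E[1-e^{-q\sigma}]$. Integrating against $pq^{-1-p}\dd q$ gives $J_p\le\Gamma(1-p)\,\E[\sigma^p]$.
\end{proof}

\subsection{Sufficiency of Conditions}\label{sec:suff}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i), (ii) and Theorem~\ref{thm:general}(i), (ii) (sufficiency)]
Suppose \eqref{eq:poisson} has a solution. Since $\A^*(\varepsilon\mu_1^\varepsilon)=\mu_1^\varepsilon-\mu_1$, we have $\A^*H^\varepsilon=k_\varepsilon H^\varepsilon-\mu_0$. By Lemma~\ref{lem:FK}, the occupation measure $G$ of $\tau_{k_\varepsilon}$ is at most $H^\varepsilon$. In particular, $\E[\tau_{k_\varepsilon}]\le H(E)+\varepsilon$. As $k_\varepsilon$ is bounded, the law of $X$ at time $\tau_{k_\varepsilon}$ is $k_\varepsilon G\le\mu_1^\varepsilon$. Both sides are probability measures, so they are equal.

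By Markov's inequality, Lemma~\ref{lem:compact} applies to the times $\tau_{k_{1/n}}$ and yields an embedding $\tau^*$ of $\mu_1$. Taking $Y_t=g(X_t)$ in \eqref{eq:fatou} gives $H_{\tau^*}\le H$. Equality follows because $H$ is the least solution. Taking $Y_t=pt^{p-1}$ gives $m_p\le I_p$. Taking $Y_t=\Phi'(A_t)g(X_t)$, with the right derivative $\Phi'$, and using \eqref{eq:limsup} proves Theorem~\ref{thm:general}(ii) for bounded $g$. Monotone convergence extends it to all $g\ge0$.

Suppose in addition that $\mu_1=kH$. Then $\tau^*$ is balanced for the clock with rate $k$, so $\tau=\tau_k$ is an embedding by Lemma~\ref{lem:embeds}. Hence $m_p\le I_p(k)$. Lemma~\ref{lem:FK} gives $H_\tau\le H$, and again equality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(iii) (sufficiency)]
Assume $J_p<\infty$. The function $D$ is non-decreasing, because $U^qg=U^{q'}(g+(q'-q)U^qg)$ for $q'>q$. Hence $D(0+)=0$.
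\smallskip

\textbf{The filling scheme.}
Fix $\lambda>0$ and put $Q:=\lambda U^\lambda$. If $T_1<T_2<\dots$ are the points of an independent Poisson process of rate $\lambda$, then $Y_n:=X_{T_{n+1}}$, $n\ge0$, is a Markov chain with kernel $Q$ and initial law $\mu_0Q$. Put $\nu_{-1}:=\mu_0$, $\pi_{-1}:=\mu_1Q$ and
\[
 \nu_n:=(\nu_{n-1}Q-\pi_{n-1})^+,\qquad\pi_n:=(\nu_{n-1}Q-\pi_{n-1})^-,\qquad n\ge0.
\]
Then $\nu_n\le\nu_{n-1}Q$ and $\pi_n\le\pi_{n-1}$, and the measures $\nu_n,\pi_n$ have the same mass $s_n$. At step $n$ let the chain continue with probability $(\mathrm d\nu_n/\mathrm d(\nu_{n-1}Q))(Y_n)$, and let $N$ be the step at which it stops. By induction,
\[
 \P(Y_n\in\cdot\,,\,N>n)=\nu_n,\qquad\P(Y_n\in\cdot\,,\,N=n)=\pi_{n-1}-\pi_n.
\]

\textbf{The tail of $N$.}
Fix $n\ge1$ and $0<q<\lambda$, and put $z:=1-q/\lambda$. For $0\le m\le n$ we have $\pi_n\le\pi_m\perp\nu_m$. So there is a Borel set $B$ which carries $\pi_n$ and is null for $\nu_0,\dots,\nu_n$. Let $f(x)$ be the expectation of $z^{N_B}$, where $N_B\ge0$ is the entry time of $B$ for the $Q$-chain started at $x$. Then $f=1$ on $B$ and $f=zQf$ off $B$. By the resolvent equation,
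\[
 Qf=U^q\big(\lambda(f-zQf)\big).
\]
Here $f-zQf\ge0$ and $Qf\le1$, so $(\mu_1-\mu_0)(Qf)\le D(q)$.

For $0\le m\le n$ put $a_m:=\nu_m(f)-\pi_m(f)+s_n$. Then $a_0\ge s_n-D(q)$. Since $\pi_m(f)\ge\pi_n(f)=s_n$, we also have $a_m\le\nu_m(f)$. For $m<n$ it follows that
\[
 a_{m+1}=\nu_m(Qf)-\pi_m(f)+s_n=a_m+(z^{-1}-1)\nu_m(f)\ge z^{-1}a_m.
\]
Thus $s_n-D(q)\le z^na_n\le z^ns_n$, that is,
\begin{equation}\label{eq:filling}
 \P(N>n)=s_n\le\frac{D(q)}{1-(1-q/\lambda)^n}.
\end{equation}

\textbf{Passing to the limit.}
Letting $n\to\infty$ and then $q\to0$ shows that $s_n\to0$. So $\sigma_\lambda:=T_{N+1}$ is an independently randomized embedding of $\mu_1Q=\mu_1^{1/\lambda}$. For $t>0$ take $q=2/t$ and $n=\lceil\lambda t/2\rceil$ in \eqref{eq:filling}. Since $\P(T_{n+1}>t)\to0$ as $\lambda\to\infty$,
\[
 \limsup_{\lambda\to\infty}\P(\sigma_\lambda>t)\le\frac{D(2/t)}{1-e^{-1}}\le2D(2/t).
\]
Apply Lemma~\ref{lem:compact} along $\lambda=1,2,\dots$. Use \eqref{eq:fatou} for the function $pt^{p-1}\one_{\{t\le R\}}$, then the reverse Fatou lemma, and let $R\to\infty$. The resulting embedding of $\mu_1$ has $p$-th moment at most
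\[
 2p\int_0^\infty t^{p-1}D(2/t)\dd t=2^{p+1}J_p\le4J_p.\qedhere
\]
\end{proof}

\subsection{Equivalent Forms of the Condition}\label{sec:local}

\begin{lemma}\label{lem:local}
Let $\tau$ be the stopping time of a clock, with finite occupation measure $H$. Let $c\in(0,1)$, and let $\rho\colon E\to[0,\infty]$ be measurable and such that, for $H$-almost every $x$,
\[
 \P^x(\tau>T)\ge c\quad\text{if }T<c\rho(x),\qquad\P^x(\tau>T)\le1-c\quad\text{if }T\ge\rho(x)/c.
\]
Then $\E[\tau^p]\asymp H(\rho^{p-1})$ for $p>1$, with constants depending only on $p$ and $c$.
\end{lemma}

\begin{proof}
Put $a(t):=\E[(\tau-t)^+]\le H(E)$, so that $\E[\tau^p]=p(p-1)\int_0^\infty t^{p-2}a(t)\dd t$. Since the survival process $M$ is multiplicative,
\[
 a(t+T)=\E\int_t^\infty M_r\,\P^{X_r}(\tau>T)\dd r.
\]
For $t=0$ this gives $a(T)\ge cH(c\rho>T)$, and the lower bound follows by integration. For $T=\delta t$ it gives
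\[
 a((1+\delta)t)\le(1-c)a(t)+H(\rho>c\delta t).
\]
Choose $\delta>0$ with $(1+\delta)^{1-p}=1-c/2$. Multiply by $t^{p-2}$ and integrate over $[0,R]$. The integrals are finite, and we obtain
\[
 \frac c2\int_0^Rt^{p-2}a(t)\dd t\le\frac{(c\delta)^{1-p}}{p-1}\,H(\rho^{p-1}).
\]
Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii), (iv)]
Part (iii) follows from (i), (ii) and Lemma~\ref{lem:local} with $c=1/2$.

If \eqref{eq:chain} has a solution, repeated use of Lemma~\ref{lem:FK} gives $\mu_0V^n\le H_n$. The measure $\mu_0V^n$ has mass $I_n(k)/n!$, so $I_n(k)<\infty$.

Conversely, suppose $\E[\tau^n]=I_n(k)<\infty$. Define finite measures by
\[
 H_{j+1}(g):=\frac1{j!}\,\E\int_0^\tau t^jg(X_t)\dd t,\qquad0\le j\le n-1.
\]
We have $K_\tau\le\ee$ and $\E[K_\tau]=H(k)=1$, so $K_\tau=\ee$ almost surely. For every measurable $Y\ge0$ on $\Omega\times[0,\infty)$ it follows that
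\[
 \E\int_0^\tau Y_t\dd K_t=\E\int_0^\ee Y_{\gamma_a}\dd a=\int_0^\infty e^{-a}\,\E[Y_{\gamma_a}]\dd a=\E[Y_\tau].
\]
Hence $H_{j+1}(kf)=\E[\tau^jf(X_\tau)]/j!$ for bounded $f$, and $kH_{j+1}$ is finite. If $f$ is a test function and $j\ge1$, Dynkin's formula for $t^jf(X_t)$ shows that this expectation equals $H_j(f)+H_{j+1}(\A f)$. This is \eqref{eq:chain}.
\end{proof}

\subsection{L\'evy Processes}\label{sec:levy}

\begin{proof}[Proof of Theorem~\ref{thm:dgpr}]
Put $\phi(z,x):=(1-z)h_0(x)+zh_1(x)$. Let $\Delta$ solve the linear equation
\[
 \Delta'(t)=\frac{\phi(\Delta(t),X_t)}{H(X_t)}\quad\text{on }[0,\zeta),\qquad\Delta(0)=0,
\]
and let $\delta(z):=\inf\{t<\zeta:\Delta(t)\ge z\}\wedge\zeta$. We use two facts from \cite{DGPR19}.
\begin{itemize}
\item[(a)] The time $\tau_D$ equals $\delta(1)$ and has finite mean, and $X_{\delta(z)}$ has density $\phi(z,\cdot)$ for each $z\in[0,1]$ (Section~3.3 there).
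\item[(b)] Almost surely, $\int_0^tH(X_s)^{-1}\dd s=\infty$ for all $t>\zeta$ (Propositions~2.5 and~3.2 there).
\end{itemize}
Consider the clock with $Z:=\{H=0\}$ and rate $(h_1/H)\one_{Z^c}$. A finite mean embedding $\sigma$ has occupation measure $H(x)\dd x$. So $\E\int_0^\sigma H(X_s)^{-1}\one_{\{|X_s|\le n\}}\dd s\le2n$ for every $n$. As paths are locally bounded, (b) gives $\sigma\le\zeta$. Thus every finite mean embedding is balanced, and Lemma~\ref{lem:block} applies. We keep its notation.

On $[0,\tau_D)$ the function $\Delta$ is strictly increasing, with values in $[0,1)$, and $\Delta e^{-K}$ is non-decreasing. For $0<a<K_{\tau_D}$ put $\Delta_a:=\Delta(\gamma_a)\in(0,1)$. Then $\Delta_{a+b}\ge e^b\Delta_a$ whenever both are defined. The substitution $z=\Delta(t)$ and (a) give, for Borel $\varphi\ge0$,
\begin{equation}\label{eq:rank}
\begin{aligned}
 \E\int_0^{K_{\tau_D}}\varphi(\Delta_a,X_{\gamma_a})\dd a
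 &\le\int_0^1\E\Big[\varphi(z,X_{\delta(z)})\frac{h_1(X_{\delta(z)})}{\phi(z,X_{\delta(z)})}\Big]\dd z\\
 &=\int_0^1\mu_1(\varphi(z,\cdot))\dd z.
\end{aligned}
\end{equation}
Let $W$ be independent and uniform on $(0,b)$. Consider the points $a\in\{W,W+b,W+2b,\dots\}$ with $a<K_{\tau_D}$. The intervals $[\gamma_a,\gamma_{a+b}]$, together with $[0,\gamma_W]$, cover $[0,\tau_D]$. For each $j\ge0$, at most one of these points satisfies $\Delta_a\in B_j:=(e^{-(j+1)b},e^{-jb}]$. Put $S_j:=S(\gamma_a,\gamma_{a+b})$ for that point, and $S_j:=0$ if there is none. The strong Markov property and \eqref{eq:rank} yield
\[
 \E[S_j^p]=\frac1b\,\E\int_0^{K_{\tau_D}}\one_{B_j}(\Delta_a)\,v(X_{\gamma_a})\dd a\le e^{-jb}\,\frac{1-e^{-b}}b\,\mu_1(v)\le2^{-jp}\mu_1(v).
\]
Since $S(0,\tau_D)\le S(0,\gamma_b)+\sum_{j\ge0}S_j$, we conclude that
\[
 \|S(0,\tau_D)\|_p\le\mu_0(v)^{1/p}+2\mu_1(v)^{1/p}\le4(1+3c_p)w\le6(1+2c_p)w\le18p\,w.\qedhere
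\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
In this proof $c$ and $C$ denote positive constants which depend only on $\alpha$ and $C_0$ and may change from line to line. Every L\'evy exponent satisfies $\psi(2u)\le4\psi(u)$. Together with \eqref{eq:scaling}, this gives $\psi(\lambda u)\asymp\psi(u)$ for each fixed $\lambda>0$.
\smallskip

\textbf{Resolvent densities and local times.}
By \eqref{eq:scaling} the function $1/(q-\eta)$ is integrable. So $U^q(x,\mathrm dy)=u^q(y-x)\dd y$, with the bounded continuous function
\[
 u^q(z)=\frac1{2\pi}\int_\R\frac{e^{-isz}}{q-\eta(s)}\dd s.
\]
Let $\xi>0$ and $q=\psi(\xi)$. For $\lambda>0$ we have $|q-\eta(\pm\lambda\xi)|\ge cq(1+\lambda^\alpha)$. Moreover, $\operatorname{Re}(1/(q-\eta))$ is positive on $\R$, and at least $c/q$ on $[-\xi,\xi]$. Hence, with $\beta:=\min\{1,(\alpha-1)/2\}$,
\begin{equation}\label{eq:uq}
 u^q(0)\asymp\frac{\xi}{\psi(\xi)},\qquad|u^q(0)-u^q(z)|\le C(\xi|z|)^\beta\,u^q(0).
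\end{equation}
We use the following standard consequences of the existence of bounded H\"older continuous resolvent densities, see \cite[Chapters~II and~V]{Ber96} and \cite{GK72}. The process has jointly continuous local times $L^y_t$, with $\E^x\int_0^\infty e^{-qt}\dd L^y_t=u^q(y-x)$. The hitting time $T_y$ of $y$ satisfies $\E^x[e^{-qT_y}]=u^q(y-x)/u^q(0)$, and $L^y$ is positive immediately after $T_y$. If $\ee_q$ is an independent exponential time of rate $q$, then under $\P^y$ the variable $L^y_{\ee_q}$ is exponential with mean $u^q(0)$.
\smallskip

\textbf{The clock.}
By \eqref{eq:resolventform}, the measure $H$ has the continuous density
\[
 H(y)=\int u^1(y-x)\,(H+\mu_0-\mu_1)(\mathrm dx).
\]
Put $Z:=\{H=0\}$ and $K_t:=\int_{Z^c}L^y_t\,H(y)^{-1}\mu_1(\mathrm dy)$. By monotone and dominated convergence, this is a clock.

Let $\sigma$ be a finite mean embedding. One exists by Theorem~\ref{thm:general}(ii), and $H_\sigma=H$ by Lemma~\ref{lem:least}. The process
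\[
 u^1(y-X_t)+L^y_t-\int_0^tu^1(y-X_s)\dd s
\]
is a martingale. Stopping it at $\sigma\wedge t$ and letting $t\to\infty$ gives $\E[L^y_\sigma]=H(y)$ for every $y$. This implies $K_\sigma<\infty$ and \eqref{eq:balance}. It also shows that $\sigma\le T:=\inf_{y\in Z_0}T_y$, where $Z_0$ is a countable dense subset of $Z$. For $z\in Z$ we have
\[
 \E^z[e^{-T}]\ge\sup_{y\in Z_0}\frac{u^1(y-z)}{u^1(0)}=1.
\]
The strong Markov property at $\zeta$ gives $T\le\zeta$. Hence $\sigma$ is balanced.

By Proposition~\ref{prop:comparison}, $\tau=\gamma_\ee$ is a finite mean embedding and $\E[\tau^p]\asymp m_p$. In particular, $H_\tau=H$. It remains to verify the hypotheses of Lemma~\ref{lem:local} for $\rho(x):=1/\psi(1/d(x))$.

Fix $x\notin Z$ and write $d=d(x)$. The function $r\psi(1/r)$ is continuous, tends to $\infty$ as $r\to0$, and tends to $0$ as $r\to\infty$. So $0<d<\infty$. The intervals $B:=[x-d,x+d]$ and $B':=[x-d/2,x+d/2]$ satisfy
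\begin{equation}\label{eq:kappa}
 \kappa(B)\ge d\psi(1/d),\qquad\kappa(B')\le\tfrac d2\,\psi(2/d)\le2d\psi(1/d).
\end{equation}

\textbf{Upper bound for $\tau$ under $\P^x$.}
Choose a constant $\delta>0$ so small that, for $q:=\psi(\delta/d)$, the estimate \eqref{eq:uq} gives $u^q(z)\ge u^q(0)/2$ for $|z|\le d$. For $y\in B$ we then have
\[
 \P^x(T_y<\ee_q)\ge\frac12,\qquad\P^x\big(L^y_{\ee_q}\ge u^q(0)\big)\ge\frac1{2e}>\frac16.
\]
If $B$ meets $Z$, it follows that $\P^x(\tau\le\ee_q)\ge1/2$. Otherwise $\kappa$ is a finite measure on $B$. The $\kappa$-proportion of points $y\in B$ with $L^y_{\ee_q}\ge u^q(0)$ has mean at least $1/6$. So it is at least $1/12$ with probability at least $1/12$. On this event, \eqref{eq:uq} and \eqref{eq:kappa} give
\[
 K_{\ee_q}\ge\tfrac1{12}\,\kappa(B)\,u^q(0)\ge c.
\]
In both cases $\P^x(\tau\le\ee_q)\ge c_1$ for a constant $c_1>0$. Since $q\asymp1/\rho(x)$,
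\[
 \P^x(\tau\le t)\ge c_1-e^{-qt}\ge c_1/2\qquad\text{for }t\ge C\rho(x).
\]

\textbf{Lower bound for $\tau$ under $\P^x$.}
Let $\Lambda\ge2$ and $t:=1/\psi(\Lambda/d)$. We use the maximal inequality \cite[Section~5.1]{BSW13}
\[
 \P^x\Big(\sup_{s\le t}|X_s-x|>r\Big)\le Ct\sup_{|u|\le1/r}|\eta(u)|.
\]
With \eqref{eq:scaling}, it shows that $X$ leaves $B'$ by time $t$ with probability at most $C\Lambda^{-\alpha}$. By \eqref{eq:kappa}, $B'$ does not meet $Z$. So if $X$ stays in $B'$, then $t\le\zeta$ and $K_t=\int_{B'}L^y_t\,\kappa(\mathrm dy)$. Since $\E^x[L^y_t]\le e\,u^{1/t}(0)$, this integral has expectation at most
\[
 e\,u^{1/t}(0)\,\kappa(B')\le C\Lambda\,\frac{\psi(1/d)}{\psi(\Lambda/d)}\le C\Lambda^{1-\alpha}.
\]
Thus $\P^x(\tau<t)\le C\Lambda^{1-\alpha}$. Fix $\Lambda$ so that the right side is at most $1/2$. Then $t\asymp\rho(x)$ and $\P^x(\tau\ge t)\ge1/2$. Lemma~\ref{lem:local} completes the proof.
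\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mot}]
Let $X$ be a Brownian motion and $p=r/2$. For an embedding $\sigma\in L^p$, the pair $(X_0,X_\sigma)$ is a martingale coupling, and $\E|X_\sigma-X_0|^r\le C_r\E[\sigma^p]$ by the Burkholder--Davis--Gundy inequality. Conversely, given a martingale coupling $(Y_0,Y_1)$, embed the law of $Y_1$ given $Y_0=x$ from the starting point $x$ by the Az\'ema--Yor rule, see \cite{Obl04}. This rule is measurable in $x$, and the stopped process is uniformly integrable. The inequalities of Burkholder--Davis--Gundy and Doob give $\E[\sigma^p]\le C_r\E|Y_1-Y_0|^r$. Hence the infimum in the corollary is comparable to $m_p$.

Finally, the given function $H$ is non-negative, continuous and integrable, and it solves $\frac12H''=\mu_1-\mu_0$. Apply Theorem~\ref{thm:levy}.
\end{proof}

\begin{thebibliography}{DGPR19}

\bibitem[AHS15]{AHS15}
S.~Ankirchner, D.~Hobson, and P.~Strack, \emph{Finite, integrable and bounded time embeddings for diffusions}, Bernoulli \textbf{21} (2015), 1067--1088.

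\bibitem[BC77]{BC77}
J.~R. Baxter and R.~V. Chacon, \emph{Compactness of stopping times}, Z. Wahrsch. Verw. Gebiete \textbf{40} (1977), 169--181.

\bibitem[BCH17]{BCH17}
M.~Beiglb\"ock, A.~M.~G. Cox, and M.~Huesmann, \emph{Optimal transport and Skorokhod embedding}, Invent. Math. \textbf{208} (2017), 327--400.

\bibitem[Ber96]{Ber96}
J.~Bertoin, \emph{L\'evy processes}, Cambridge University Press, 1996.

\bibitem[BL92]{BL92}
J.~Bertoin and Y.~Le Jan, \emph{Representation of measures by balayage from a regular recurrent point}, Ann. Probab. \textbf{20} (1992), 538--548.

\bibitem[BSW13]{BSW13}
B.~B\"ottcher, R.~Schilling, and J.~Wang, \emph{L\'evy matters III}, Lecture Notes in Math., vol. 2099, Springer, 2013.

\bibitem[CS02]{CS02}
M.~J. Cho and R.~H. Stockbridge, \emph{Linear programming formulation for optimal stopping problems}, SIAM J. Control Optim. \textbf{40} (2002), 1965--1982.

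\bibitem[DGPR19]{DGPR19}
L.~D\"oring, L.~Gonon, D.~J. Pr\"omel, and O.~Reichmann, \emph{On Skorokhod embeddings and Poisson equations}, Ann. Appl. Probab. \textbf{29} (2019), no.~4. Statement numbers refer to arXiv:1703.05673.

\bibitem[FN20]{FN20}
R.~Fulsche and M.~Nursultanov, \emph{Spectral theory for Sturm--Liouville operators with measure potentials through Otelbaev's function}, arXiv:2007.01624 (2020).

\bibitem[GK72]{GK72}
R.~K. Getoor and H.~Kesten, \emph{Continuity of local times for Markov processes}, Compositio Math. \textbf{24} (1972), 277--303.

\bibitem[GOZ21]{GOZ21}
P.~Gassiat, H.~Oberhauser, and C.~Z. Zou, \emph{A free boundary characterisation of the Root barrier for Markov processes}, Probab. Theory Related Fields \textbf{180} (2021), 33--69. Statement numbers refer to arXiv:1905.13174.

\bibitem[Hob15]{Hob15}
D.~Hobson, \emph{Integrability of solutions of the Skorokhod embedding problem for diffusions}, Electron. J. Probab. \textbf{20} (2015).

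\bibitem[JM22]{JM22}
B.~Jourdain and W.~Margheriti, \emph{Martingale Wasserstein inequality for probability measures in the convex order}, Bernoulli \textbf{28} (2022), 830--858.

\bibitem[LMT14]{LMT14}
G.~Last, P.~M\"orters, and H.~Thorisson, \emph{Unbiased shifts of Brownian motion}, Ann. Probab. \textbf{42} (2014), 431--463.

\bibitem[LW95]{LW95}
L.~Lov\'asz and P.~Winkler, \emph{Efficient stopping rules for Markov chains}, Proc. 27th ACM Symposium on Theory of Computing, 1995, pp.~76--82.

\bibitem[MR16]{MR16}
P.~M\"orters and I.~Redl, \emph{Skorokhod embeddings for two-sided Markov chains}, Probab. Theory Related Fields \textbf{165} (2016), 483--508.

\bibitem[Ob{\l}04]{Obl04}
J.~Ob{\l}\'oj, \emph{The Skorokhod embedding problem and its offspring}, Probab. Surv. \textbf{1} (2004), 321--390.

\bibitem[Roo69]{Roo69}
D.~H. Root, \emph{The existence of certain stopping times on Brownian motion}, Ann. Math. Statist. \textbf{40} (1969), 715--718.

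\bibitem[Ros71]{Ros71}
H.~Rost, \emph{The stopping distributions of a Markov process}, Invent. Math. \textbf{14} (1971), 1--16.

\bibitem[Ros76]{Ros76}
H.~Rost, \emph{Skorokhod stopping times of minimal variance}, S\'eminaire de Probabilit\'es X, Lecture Notes in Math., vol. 511, Springer, 1976, pp.~194--208.

\bibitem[Sko65]{Sko65}
A.~V. Skorokhod, \emph{Studies in the theory of random processes}, Addison-Wesley, 1965.

\bibitem[Sok26]{Sok26}
K.~O. Sokolov, \emph{Markovization of randomized stopping times}, arXiv:2609.24652 (2026).

\end{thebibliography}

\end{document}
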